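\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\DeclareMathOperator{\supp}{supp}
\newcommand{\cc}{\mathfrak c}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\ulim}[1]{\U_{#1}\text{-}\lim}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{teo}[defin]{Theorem}
\newtheorem{question}[defin]{Question}

\begin{document}

\title[Countably compact powers without selective ultrafilters]{Countably compact finite powers of large torsion-free Abelian groups (and of Wallace semigroups) without selective ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove in ZFC that every torsion-free Abelian group of infinite cardinality $\kappa=\kappa^\omega<(2^{\cc})^{+\omega}$ has a Hausdorff group topology without non-trivial convergent sequences whose finite powers are all countably compact. If $0^\sharp$ does not exist, the bound on $\kappa$ can be dropped. Also in ZFC, we characterize the Abelian groups of size continuum that admit a countably compact group topology, and we construct a Wallace semigroup whose $\omega$-th power is countably compact.
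\end{abstract}

\section{Introduction}

\subsection{Some history}

The first countably compact group topology on the free Abelian group of size $\cc$ is due to Tkachenko \cite{Tk}, who assumed CH. The hypothesis was gradually weakened, to $\cc$ incomparable selective ultrafilters by Madariaga-Garcia and Tomita \cite{MT} and to a single selective ultrafilter by Boero, Castro Pereira and Tomita \cite{BCT}. From $\cc$ incomparable selective ultrafilters, Tomita \cite{T15} made all finite powers countably compact, and Bellini, Hart, Rodrigues and Tomita \cite{BHRT} did so for the free Abelian group of any infinite size $\kappa=\kappa^\omega$. The $\omega$-th power of a non-trivial free Abelian group is never countably compact \cite{T98}.

Results in ZFC are more recent. Hru\v s\'ak, van Mill, Ramos-Garc\'ia and Shelah \cite{HMRS} constructed a countably compact Boolean group without non-trivial convergent sequences, and Tomita and Trianon-Fraga \cite{TT} obtained one of size $2^\cc$. In 2026, Trianon Fraga and Rodrigues \cite{TR} proved that every torsion-free Abelian group of size $\cc$ has a countably compact group topology without non-trivial convergent sequences.

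We extend the theorem of \cite{TR} to all finite powers and to larger groups. Theorem \ref{main} applies in ZFC to every torsion-free Abelian group of infinite size $\kappa=\kappa^\omega<(2^\cc)^{+\omega}$, for instance $\kappa=\cc$, $\cc^+$, $2^\cc$ or $(2^\cc)^{+n}$ with $n\in\omega$. This answers Questions 5.2(a), 5.2(c) and 5.4 of \cite{BCT} with no additional axiom. For larger $\kappa=\kappa^\omega$ we do need a hypothesis, but it holds whenever $0^\sharp$ does not exist.

\smallskip

Our method also allows torsion. Dikranjan and Tkachenko \cite{DT} described, under Martin's Axiom, the Abelian groups of size $\cc$ that admit a countably compact group topology. Theorem \ref{classification} gives the description in ZFC.

\smallskip

A \emph{Wallace semigroup} is a countably compact both-sided cancellative topological semigroup that is not a topological group. Wallace \cite{W} asked whether one exists. Robbie and Svetlichny \cite{RS} found one under CH, and \cite{TR} contains the first in ZFC. Grant \cite{G} asked whether the square of such a semigroup can be countably compact. With $\cc$ selective ultrafilters, this was achieved for the square in \cite{BT} and for all finite powers by Fuentes-Magui\~na, Rodrigues and Tomita \cite{FRT}. The latter authors asked whether $\N^{(\cc)}$ can have all finite powers countably compact, and which uncountable cardinals can be the least exponent at which countable compactness of a Wallace semigroup fails. In ZFC, Theorem \ref{cone} answers the first question positively, and Theorem \ref{omega} shows that the least exponent can indeed be uncountable.

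\smallskip

Several ideas come from earlier work. Defining a homomorphism on a countable subgroup and extending it by ultrafilter limits is the scheme of \cite{MT,BCT}. Bounded independence on finite blocks, deletion of a few terms from each block, and ultrafilters that ignore the deleted terms come from \cite{TR}, which builds on \cite{HMRS}. For weak $P$-points in this setting, see \cite{TT}. Attaching a denominator to each ultrafilter is a device of \cite{BHRT}. We add a homomorphism lemma that treats a whole countable group of sequences, in an arbitrary Abelian group, with one ultrafilter. We also give a way of distributing $\kappa$ sequences among $2^\cc$ ultrafilters without selectivity.

\subsection{Basic results, notation and terminology}

Groups are Abelian and topologies are Hausdorff. A \emph{character} is a homomorphism into the unit circle $\T\subseteq\mathbb C$. Since $\T$ is divisible, a character of a subgroup extends to the whole group. We write $G^{(X)}$ for the direct sum of copies of $G$ indexed by $X$, $\chi_x$ for the canonical generators of $\Z^{(X)}$, and $G[m]$ for $\{x\in G:mx=0\}$.

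A \emph{list} is a finite sequence, possibly empty or with repetitions. For a list $F=(x_i:i<d)$ in a group and $M\in\omega$, put
\[
\gen F_M=\Big\{\sum_{i<d}m_ix_i: m_i\in\Z,\ |m_i|\le M\Big\}.
\]
This set has at most $(2M+1)^d$ elements. The subgroup generated by $F$ is $\gen F$.

Given $f\in G^\omega$ and an infinite set $A=\{a_0<a_1<\cdots\}\subseteq\omega$, define $f^A\in G^\omega$ by
\[
f^A(n)=f(a_{n+1})-f(a_0).
\]
The map $f\mapsto f^A$ is a homomorphism, and $f^A=0$ exactly when $f$ is constant on $A$. We write $F^A$ for the image of a set or list $F$.

Let $G$ be a topological group and $\U$ a free ultrafilter on $\omega$. If $f_j^A$ has $\U$-limit $y_j$ for each $j\in J$, then $(f_j(a_0)+y_j)_{j\in J}$ is an accumulation point of the sequence $n\mapsto(f_j(n))_{j\in J}$ in $G^J$. This is how we will check countable compactness of powers.

A \emph{weak $P$-point} is a point of $\omega^*$ that is not in the closure of any countable set of other points of $\omega^*$. Kunen \cite{K} proved in ZFC that there are $2^\cc$ of them. A countable set of weak $P$-points is discrete, so its members contain pairwise disjoint sets.

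For a singular cardinal $\mu$, the principle $\square_\mu$ provides, for each limit ordinal $\gamma<\mu^+$, a closed unbounded $C_\gamma\subseteq\gamma$ with $|C_\gamma|<\mu$, such that $C_\delta=C_\gamma\cap\delta$ whenever $\delta<\gamma$ is a limit point of $C_\gamma$. We will consider the statement
\begin{quote}
$(*)_\kappa$\quad $\square_\mu$ and $\mu^\omega=\mu^+$ hold for every cardinal $\mu$ of countable cofinality with $2^\cc<\mu<\kappa$.
\end{quote}
It is vacuously true for $\kappa<(2^\cc)^{+\omega}$. If $0^\sharp$ does not exist, it holds for all $\kappa$ by Jensen's covering theorem (see \cite[Chapter V]{D}).

\section{Countable compactness and Wallace semigroups from thin groups}

Choose recursively integers $0<N_1<N_2<\cdots$ such that, with
\[
d_l=1+l+\sum_{1\le j<l}jN_j\qquad\text{and}\qquad M_l=2^{l+1}lN_l,
\]
we have
\begin{equation}\label{growth}
(2N_l^2M_l+1)^{d_l}<2^{N_l/l}.
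\end{equation}
This is possible because, at step $l$, the left side is a polynomial in $N_l$. Partition $\omega$ into consecutive intervals $I_1,I_2,\dots$ with $|I_l|=N_l$.

Call $Z\subseteq\omega$ \emph{null} if $|Z\cap I_l|/N_l\to0$. Fix distinct weak $P$-points $(\mathcal V_t:t<2^\cc)$, viewed as ultrafilters on the positive integers. For each $t$, the sets $\bigcup_{l\in X}I_l\setminus Z$, with $X\in\mathcal V_t$ and $Z$ null, form a filter base. Extend it to an ultrafilter $\U_t$, which is necessarily free.

\begin{defin}
A list $F$ in $G^\omega$ is \emph{independent on $I_l$} if, whenever $v_n\in\gen F_{N_lM_l}$ for $n\in I_l$ and $\sum_{n\in I_l}v_n(n)=0$, every $v_n$ is the zero sequence. A subgroup of $G^\omega$ is \emph{thin} if each list in it is independent on $I_l$ for all but finitely many $l$.
\end{defin}

Subgroups of thin groups are thin. A nonzero member of a thin group is one-to-one on $I_l$ for large $l$, so it has infinite range.

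\begin{lem}\label{thinning}
Let $B\in[\omega]^\omega$ and let $\mathcal K$ be a countable family of countable subgroups of $G^\omega$. Suppose that each element of $\bigcup\mathcal K$ is constant or finite-to-one on $B$. Then there is $A\in[B]^\omega$ such that $K^A$ is thin for every $K\in\mathcal K$.
\end{lem}

\begin{proof}
Let $(F_j:j\in\omega)$ enumerate the lists that lie in a single member of $\mathcal K$. Put $a_0=\min B$. Suppose that $a_0<\dots<a_n$ have been chosen and that $n\in I_l$. For $j\le l$, the set
\[
P_j=\Big\{\sum_{m\in I_l,\ m<n}\big(v_m(a_{m+1})-v_m(a_0)\big):v_m\in\gen{F_j}_{N_lM_l}\Big\}
\]
is finite and symmetric. Choose $a_{n+1}>a_n$ in $B$ so that $v(a_{n+1})-v(a_0)\notin P_j$ whenever $j\le l$ and $v\in\gen{F_j}_{N_lM_l}$ is not constant on $B$. Only finitely many candidates are excluded.

Let $A=\{a_n:n\in\omega\}$ and $l\ge j$. Suppose that $\sum_{n\in I_l}v_n^A(n)=0$ with $v_n\in\gen{F_j}_{N_lM_l}$. If some $v_n^A$ were nonzero, the largest such $n$ would contradict the choice of $a_{n+1}$. So $F_j^A$ is independent on $I_l$.
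\end{proof}

\begin{lem}\label{finite}
For every finite $F\subseteq G^\omega$ there is $A\in[\omega]^\omega$ such that $\gen F^A$ is thin.
\end{lem}

\begin{proof}
For $B\in[\omega]^\omega$, let $K_B$ be the subgroup of those $v\in\gen F$ that are constant on $B$. As $\gen F$ is finitely generated, we can choose $B$ with $K_B$ maximal. If $v\in\gen F$ is constant on an infinite $B'\subseteq B$, then $v\in K_{B'}=K_B$. Hence Lemma \ref{thinning} applies.
\end{proof}

The next two lemmas carry the construction. The first is proved in Section \ref{s.large} and the second in Section \ref{s.hom}.

\begin{lem}\label{large}
Let $\kappa$ be a cardinal of uncountable cofinality such that $(*)_\kappa$ holds, and let $G$ be a subgroup of $\Q^{(\kappa)}$. There is a family $\mathcal L$ of at most $2^\cc$ thin free subgroups of $G^\omega$ such that, for each finite $F\subseteq G^\omega$, there are $A\in[\omega]^\omega$ and $L\in\mathcal L$ with $F^A\subseteq L$.
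\end{lem}

\begin{lem}\label{countable}
Let $G$ be a countable group, $c\in G\setminus\{0\}$ and $T$ a countable subset of $2^\cc$. For $t\in T$, let $L_t$ be a countable thin subgroup of $G^\omega$ and $r_t:L_t\to G$ a homomorphism. There is a character $\phi$ of $G$ such that
\begin{enumerate}[(1)]
\item $\phi(c)\ne1$ and
\item $\ulim{t}_n\phi(f(n))=\phi(r_t(f))$ for all $t\in T$ and $f\in L_t$.
\end{enumerate}
\end{lem}

We now derive the theorems from these lemmas.

\begin{prop}\label{topology}
Let $(H_i:i\le\theta)$ be an increasing chain of subgroups of $G$, where $\theta$ is an ordinal. For $i<\theta$, let $t_i<2^\cc$, let $L_i$ be a countable subgroup of $H_i^\omega$, and let $r_i:L_i\to H_{i+1}$ be a monomorphism. Suppose that
\begin{enumerate}[(i)]
\item $r_i[L_i]\cap H_i=\{0\}$ for each $i<\theta$ and
\item for each $t$, the sum of the groups $L_i$ with $t_i=t$ is direct and thin.
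\end{enumerate}
Then $G$ has a Hausdorff group topology in which $r_i(f)=\ulim{t_i}f$ for all $i<\theta$ and $f\in L_i$.
\end{prop}

\begin{proof}
Given $c\in G\setminus\{0\}$, we find a character $\phi$ of $G$ such that $\phi(c)\neq1$ and, for all $i<\theta$,
\begin{equation}\label{limits}
\phi(r_i(f))=\ulim{t_i}_n\phi(f(n))\qquad(f\in L_i).
\end{equation}
The initial topology of these characters is then as required.

The sets $D_i=(H_i+r_i[L_i])\setminus H_i$ are pairwise disjoint, so a countable set meets only countably many of them. Closing off in $\omega$ steps, we get a countable subgroup $C\ni c$ such that $L_i\subseteq C^\omega$ and $r_i[L_i]\subseteq C$ for every $i$ in the countable set $R=\{i:C\cap D_i\ne\emptyset\}$. Apply Lemma \ref{countable} to $C$, the groups $\bigoplus\{L_i:i\in R,\ t_i=t\}$ and the homomorphisms induced by the $r_i$. We obtain a character $\phi$ of $C$ with $\phi(c)\ne1$ that satisfies \eqref{limits} for $i\in R$.

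We extend $\phi$ by recursion on $i<\theta$. At stage $i$, first extend the character constructed so far to $C+H_i$ arbitrarily. If $i\in R$, nothing more is needed. If $i\notin R$, then $r_i[L_i]\cap(C+H_i)=\{0\}$. Indeed, if $0\ne r_i(f)=x+h$ with $x\in C$ and $h\in H_i$, then $x\in D_i$ by (i). The right side of \eqref{limits} is already defined and is a character of $L_i$. As $r_i$ is injective, \eqref{limits} therefore defines an extension of $\phi$ to $(C+H_i)\oplus r_i[L_i]$. After all stages, extend $\phi$ to $G$.
\end{proof}

\begin{prop}\label{criterion}
Let $G$ be a group of infinite cardinality $\kappa=\kappa^\omega$. Let $\mathcal L$ be a family of at most $2^\cc$ thin subgroups of $G^\omega$ such that
\begin{enumerate}[(i)]
\item each $L\in\mathcal L$ is a direct sum of cyclic groups $K$ for which $K^{(\kappa)}$ embeds in $G$ and
\item for each finite $F\subseteq G^\omega$ there are $A\in[\omega]^\omega$ and $L\in\mathcal L$ with $F^A\subseteq L$.
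\end{enumerate}
Then $G$ has a Hausdorff group topology without non-trivial convergent sequences whose finite powers are countably compact.
\end{prop}

\begin{proof}
Since $|G^\omega|=\kappa$, we may assume that $|\mathcal L|\le\kappa$. Choose distinct ordinals $t(L,e)<2^\cc$ for $L\in\mathcal L$ and $e<2$, and decompose each $L$ as in (i). Enumerate without repetitions, as $((L_i,t_i):i<\theta)$ with $\theta\le\kappa$, the pairs $(K,t(L,e))$ in which $K$ is one of the chosen summands of $L$.

We define $H_i$ and $r_i$ by recursion. Let $H_i$ be generated by the groups $r_j[L_j]$ for $j<i$ and the terms of the sequences in $L_j$ for $j\le i$. As $|H_i|<\kappa$, some coordinate summand of a copy of $L_i^{(\kappa)}$ in $G$ meets $H_i$ trivially. Let $r_i$ be an isomorphism of $L_i$ onto that summand. Put $H_\theta=G$ and take the topology given by Proposition \ref{topology}.

Each $u\in L\in\mathcal L$ has a $\U_{t(L,e)}$-limit for both $e<2$. By (ii), all finite powers of $G$ are countably compact. The sum of the groups $r_i[L_i]$ is direct, so the two limits differ when $u\ne0$. If $f\in G^\omega$ is injective, choose $A$ and $L$ with $f^A\in L$. Then $f^A\ne0$ has two accumulation points, so $f$ does not converge.
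\end{proof}

\begin{teo}\label{main}
Let $G$ be a torsion-free Abelian group of infinite cardinality $\kappa=\kappa^\omega$. Suppose that $\kappa<(2^\cc)^{+\omega}$ or, more generally, that $(*)_\kappa$ holds. Then $G$ has a Hausdorff group topology without non-trivial convergent sequences whose finite powers are countably compact.
\end{teo}

\begin{proof}
The rank of $G$ is $\kappa$, so we may assume that $\Z^{(\kappa)}\subseteq G\subseteq\Q^{(\kappa)}$. By K\"onig's theorem, $\kappa$ has uncountable cofinality. The family given by Lemma \ref{large} satisfies the hypotheses of Proposition \ref{criterion}.
\end{proof}

\begin{teo}\label{classification}
For an Abelian group $G$ of cardinality $\kappa=\cc$, the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ has a countably compact Hausdorff group topology;
\item $G$ has finite exponent or torsion-free rank $\kappa$ and, for each prime $p$ and $k\in\omega$, the group $p^k(G[p^{k+1}])$ is finite or has cardinality $\kappa$;
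\item $G$ has a Hausdorff group topology without non-trivial convergent sequences whose finite powers are countably compact.
\end{enumerate}
Moreover, (ii) implies (iii) for groups of any infinite cardinality $\kappa=\kappa^\omega\le2^\cc$.
\end{teo}

\begin{proof}
Clearly (iii) implies (i). That (i) implies (ii) is known: a pseudocompact Abelian group has finite exponent or torsion-free rank at least $\cc$ (see \cite{DS}), and an infinite pseudocompact group has at least $\cc$ elements \cite{vD}. The second fact applies to $p^k(G[p^{k+1}])$, which is a continuous image of a closed subgroup of $G$.

Assume (ii), with $\kappa=\kappa^\omega\le2^\cc$. For each finite $F\subseteq G^\omega$ choose a thin group $\gen F^A$ by Lemma \ref{finite}, and let $\mathcal L$ consist of these groups. Then $|\mathcal L|\le 2^\cc$, and each member is a finite direct sum of cyclic groups $\gen u$ of infinite or prime power order.

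If $u$ has infinite order, then $G$ does not have finite exponent, so it contains $\Z^{(\kappa)}$. If $u$ has order $p^{k+1}$, then $p^ku$ has infinite range by thinness, so $p^k(G[p^{k+1}])$ has cardinality $\kappa$. Choose $x_\xi\in G[p^{k+1}]$, for $\xi<\kappa$, such that the elements $p^kx_\xi$ are linearly independent over $\Z/p\Z$. The $x_\xi$ generate a copy of $\gen u^{(\kappa)}$. Thus Proposition \ref{criterion} applies.
\end{proof}

\begin{teo}\label{cone}
There is a Hausdorff group topology on $\Z^{(\cc)}$ in which $\N^{(\cc)}$ is a Wallace semigroup whose finite powers are countably compact.
\end{teo}

\begin{proof}
We work with $G=\Z^{(\cc\times\omega)}$, $S=\N^{(\cc\times\omega)}$ and $H_i=\Z^{(i\times\omega)}$ for $i\le\cc$. As $\cc$ has uncountable cofinality, we can enumerate the finite subsets of $S^\omega$, with repetitions, as $(F_i:i<\cc)$ so that $F_i\subseteq H_i^\omega$.

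Fix $i$ and choose $A=A_i$ such that $L_i=\gen{F_i}^A$ is thin. Suppose that $\sum_{f\in F_i}m_ff^A=0$ with $m_f\in\N$. Then $\sum m_ff$ is constant on $A$. Since all coordinates are non-negative, each $f$ with $m_f>0$ takes finitely many values on $A$, and so $f^A=0$ by thinness.

Gordan's theorem says that if no non-trivial non-negative combination of finitely many vectors of $\Q^d$ vanishes, then some linear functional is positive on all of them. As $L_i$ is free of finite rank, we get a homomorphism $\lambda:L_i\to\Z$ that is positive at each nonzero $f^A$ with $f\in F_i$. Let $\lambda_1,\dots,\lambda_d$ be the coordinate functionals of a basis of $L_i$, and put
\[
r_i(u)=\lambda(u)\chi_{(i,0)}+\sum_{j=1}^d\big(\lambda_j(u)+m\lambda(u)\big)\chi_{(i,j)}.
\]
This is a monomorphism, and we fix $m\in\N$ so large that $r_i(f^A)\in S$ for all $f\in F_i$.

Apply Proposition \ref{topology} with $t_i=i$. For each $i$ and $f\in F_i$, the point $f(\min A_i)+\ulim{i}f^{A_i}$ belongs to $S$. Hence the finite powers of $S$ are countably compact. Clearly $S$ is cancellative and is not a group.
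\end{proof}

\begin{teo}\label{omega}
There is a commutative Tychonoff Wallace semigroup $S$ such that $S^\omega$ is countably compact.
\end{teo}

\begin{proof}
Let $G=\Q^{(\cc\times\omega)}$ and $H_i=\Q^{(i\times\omega)}$. Enumerate the countable subsets of $G^\omega$, with repetitions, as $(F_i:0<i<\cc)$ so that $F_i\subseteq H_i^\omega$, and let $F_0=\emptyset$.

The $\Q$-span $V_i$ of $F_i$ is countable. By diagonalization there is an infinite $B_i\subseteq\omega$ on which each member of $V_i$ is eventually constant or finite-to-one. Let $K_i$ be a linear complement in $V_i$ of the subspace of sequences that are eventually constant on $B_i$. Lemma \ref{thinning} gives an infinite $A_i\subseteq B_i$ such that $L_i=K_i^{A_i}$ is thin. Choose a linear embedding $r_i:L_i\to\Q^{(\{i\}\times\omega)}$, and give $G$ the topology of Proposition \ref{topology} with $t_i=i$.

Define $S_i\subseteq H_i$ for $1\le i\le\cc$ as follows. Let $S_1=\N\chi_{(0,0)}$, take unions at limits, and put
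\[
S_{i+1}=\{h+r_i(u):h\in H_i,\ u\in L_i,\ h+u(n)\in S_i\text{ for all large }n\}.
\]
By induction, each $S_j$ is a submonoid and $S_j\cap H_i=S_i$ for $1\le i\le j$. Let $S=S_\cc$. It contains $\chi_{(0,0)}$ but not $-\chi_{(0,0)}$, so it is a cancellative topological semigroup that is not a group.

The coordinates of a sequence in the space $S^\omega$ form a set $F_i$ with $i>0$. The members of $F_i$ take values in $S\cap H_i=S_i$. Write $A_i=\{a_0<a_1<\cdots\}$. By the choice of $K_i$, for each $f\in F_i$ there are $h\in H_i$ and $u\in L_i$ with $f(a_{n+1})=h+u(n)$ for all large $n$. Then
\[
\ulim{i}_nf(a_{n+1})=h+r_i(u)\in S_{i+1}.
\]
So the given sequence has an accumulation point in $S^\omega$.
\end{proof}

\section{About large thin groups}\label{s.large}

\subsection{Defining covering sequences}

When $\kappa>2^\cc$, many sequences must share an ultrafilter. We will sort them into levels of size at most $2^\cc$, in such a way that countably many conditions make a sequence independent of all lower levels. The combinatorics in this subsection is a variant of that of Jensen matrices \cite{FM,FS} and high Davies trees \cite{SS}. We prove the form we need.

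An ideal $J$ of sets is \emph{locally countably generated} if $J\cap\mathcal P(x)$ has a countable cofinal subfamily for every countable set $x$. This depends only on the countable members of $J$. Countably generated ideals have this property, and so does the ideal generated by two ideals that have it.

\begin{defin}
A sequence $(S_\alpha:\alpha<\theta)$ of subsets of $X$ is a \emph{covering sequence} for $X$ if
\begin{enumerate}[(i)]
\item every countable subset of $X$ is contained in some $S_\alpha$ and
\item for each $\alpha<\theta$, the ideal $J_\alpha$ generated by $\{S_\beta:\beta<\alpha\}$ is locally countably generated.
\end{enumerate}
It is \emph{fine} if $|S_\alpha|\le2^\cc$ for all $\alpha$.
\end{defin}

\begin{lem}\label{covering}
If $\kappa$ has uncountable cofinality and $(*)_\kappa$ holds, then $\kappa$ has a fine covering sequence.
\end{lem}

\begin{proof}
We show by induction that each cardinal $\mu\le\kappa$ has one. For $\mu\le2^\cc$, a single term suffices. Let $\mu>2^\cc$.

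It is enough to find a covering sequence $(Y_\gamma)$ for $\mu$ whose terms have size less than $\mu$. Indeed, take a fine covering sequence $(S_{\gamma,\alpha})_\alpha$ for each $Y_\gamma$ and order the pairs $(\gamma,\alpha)$ lexicographically. Condition (i) is clear. The ideal generated by the terms before $(\gamma,\alpha)$ has the same countable members as the one generated by $\{Y_\beta:\beta<\gamma\}\cup\{S_{\gamma,\beta}:\beta<\alpha\}$, which gives (ii).

If $\mu$ has uncountable cofinality, let $Y_\gamma=\gamma$ for $\gamma<\mu$. This works because a countable subset of $\mu$ is bounded and has only countably many initial segments.

Otherwise $\mu<\kappa$, and $\mu$ is the supremum of a strictly increasing sequence of infinite cardinals $\mu_n$. By $(*)_\kappa$, fix a $\square_\mu$-sequence $(C_\gamma)$ and an enumeration $(x_\gamma:\gamma<\mu^+)$ of the countable subsets of $\mu$. Put $Y_{0,n}=\emptyset$, $Y_{\gamma+1,n}=Y_{\gamma,n}\cup x_\gamma$ and, for limit $\gamma$,
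\[
Y_{\gamma,n}=\begin{cases}\bigcup_{\beta\in C_\gamma}Y_{\beta,n}&\text{if }|C_\gamma|\le\mu_n,\\ \emptyset&\text{otherwise.}\end{cases}
\]
Induction on $\gamma$ shows that $|Y_{\gamma,n}|\le\mu_n$, that $Y_{\gamma,n}\subseteq Y_{\gamma,n+1}$, and that for each $\beta<\gamma$ we have $Y_{\beta,n}\subseteq Y_{\gamma,n}$ for all large $n$. So the ideals $\mathcal I_\gamma$ generated by $\{Y_{\gamma,n}:n\in\omega\}$ increase with $\gamma$.

Let $0<\gamma<\mu^+$. If $\gamma$ is a successor or has countable cofinality, then $\bigcup_{\beta<\gamma}\mathcal I_\beta$ is countably generated. If $\gamma$ has uncountable cofinality, this union has the same countable members as $\mathcal I_\gamma$. To see this, let $y\subseteq Y_{\gamma,n}$ be countable and non-empty. Then $|C_\gamma|\le\mu_n$, and for some limit point $\delta<\gamma$ of $C_\gamma$,
\[
y\subseteq\bigcup_{\beta\in C_\gamma\cap\delta}Y_{\beta,n}=Y_{\delta,n}.
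\]
In every case the union is locally countably generated. Hence the sets $Y_{\gamma,n}$, ordered lexicographically, form a covering sequence for $\mu$.
\end{proof}

\subsection{Building thin groups: The proof of Lemma \ref{large}}

Fix a fine covering sequence $(S_\alpha)$ for $\kappa$, with its ideals $J_\alpha$, and let $E=\Q^{(\kappa)}$. For $X\subseteq\kappa$, let $\pi_X:E\to E$ replace the coordinates in $X$ by $0$. We apply $\pi_X$ to sequences termwise.

The \emph{level} of $f\in E^\omega$ is the least $\alpha$ with $\bigcup_n\supp f(n)\subseteq S_\alpha$. Each level has at most $(2^\cc)^\omega=2^\cc$ members, so there is a map $\iota:E^\omega\to2^\cc$ that is injective on each level. Let $\prec$ well-order $E^\omega$ first by level and then by $\iota$.

Let $A\in[\omega]^\omega$. A sequence $b\in E^\omega$ is \emph{dependent on $A$} if it agrees on $A$ with a constant plus a rational combination of $\prec$-smaller sequences. It is \emph{free on $A$} if it is dependent on no infinite subset of $A$. Both properties pass to infinite subsets, and every infinite set has an infinite subset on which $b$ has one of them.

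\begin{lem}\label{represent}
For each finite $F\subseteq E^\omega$ and $B\in[\omega]^\omega$ there is $A\in[B]^\omega$ on which every $f\in F$ agrees with a constant plus a rational combination of sequences free on $A$.
\end{lem}

\begin{proof}
The conclusion persists when $A$ shrinks, so it suffices to treat a single $f$. We use $\prec$-induction, for all $B$ at once. If $f$ is free on $B$, take $A=B$. Otherwise $f$ agrees on an infinite $B'\subseteq B$ with a constant plus a combination of finitely many smaller sequences. Apply the induction hypothesis to these in turn, starting from $B'$.
\end{proof}

\begin{lem}\label{project}
Let $v$ be a non-trivial rational combination of distinct sequences of level $\alpha$ that are free on $A$. Then $\pi_Xv$ is finite-to-one on $A$ for every $X\in J_\alpha$. In particular, $(\pi_Xv)^A\neq0$.
\end{lem}

\begin{proof}
Finitely many $S_\beta$ with $\beta<\alpha$ cover $X$, so $v-\pi_Xv$ is a finite sum of sequences of level below $\alpha$. If $\pi_Xv$ were constant on an infinite $A'\subseteq A$, the $\prec$-largest sequence with nonzero coefficient in $v$ would be dependent on $A'$.
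\end{proof}

For $A\in[\omega]^\omega$ and a finite $\Delta\subseteq2^\cc$, let $P_\alpha(A,\Delta)$ be the finite set of sequences $b$ of level $\alpha$ that are free on $A$ and have $\iota(b)\in\Delta$. Let $V_\alpha(A,\Delta)$ be its $\Q$-span. Call $\alpha$ \emph{good for $(A,\Delta)$} if every $X\in J_\alpha$ is contained in some $Y\in J_\alpha$ such that $(\pi_YV_\alpha(A,\Delta))^A$ is thin. Let $P(A,\Delta)$ be the union of the sets $P_\alpha(A,\Delta)$ over all good $\alpha$.

\begin{lem}\label{sum}
The family $(b^A:b\in P(A,\Delta))$ is linearly independent over $\Q$, and its $\Q$-span is thin.
\end{lem}

\begin{proof}
Both assertions involve only finitely many good levels at a time, say $\alpha_1<\dots<\alpha_s$. Write $V_i=V_{\alpha_i}(A,\Delta)$. Choose $Y_i\in J_{\alpha_i}$ containing $\bigcup_{j<i}S_{\alpha_j}$ such that $(\pi_{Y_i}V_i)^A$ is thin. Then $\pi_{Y_i}$ vanishes on $V_j$ for $j<i$. Given a non-trivial combination of the $b^A$, apply $\pi_{Y_i}$, where $\alpha_i$ is the highest level that occurs. The result is nonzero by Lemma \ref{project}. This proves linear independence.

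A list $F$ in $V_1^A+\dots+V_s^A$ is the entrywise sum of lists $F_i^A$, where $F_i$ is a list in $V_i$. Let $l$ be so large that every $(\pi_{Y_i}F_i)^A$ is independent on $I_l$. Suppose that $v_n\in\gen F_{N_lM_l}$ and $\sum_{n\in I_l}v_n(n)=0$. Write $v_n=\sum_iv_{n,i}^A$ with $v_{n,i}\in\gen{F_i}_{N_lM_l}$. If some $v_{n,i}$ is nonzero, take the largest $i$ for which this happens. Applying $\pi_{Y_i}$ gives
\[
\sum_{n\in I_l}(\pi_{Y_i}v_{n,i})^A(n)=0.
\]
So $(\pi_{Y_i}v_{n,i})^A=0$ for all $n\in I_l$, contrary to Lemma \ref{project}. Thus $F$ is independent on $I_l$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{large}]
Let $\mathcal L$ consist of the groups
\[
L(A,\Delta,m)=G^\omega\cap\Big\langle\tfrac1m\,b^A:b\in P(A,\Delta)\Big\rangle,
\]
where $A\in[\omega]^\omega$, $\Delta\in[2^\cc]^{<\omega}$ and $m$ is a positive integer. There are at most $2^\cc$ of them. By Lemma \ref{sum}, each is a subgroup of a thin free group, so it is thin and free.

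Let $F\subseteq G^\omega$ be finite. Lemma \ref{represent} gives an infinite $B$ and a finite set $P$ of sequences free on $B$ such that each $f\in F$ agrees on $B$ with a constant plus a rational combination of $P$. Let $m$ be a common denominator of the coefficients, let $\Gamma$ be the set of levels of members of $P$, and let $\Delta=\iota[P]$.

Only finitely many sequences $b$ have level in $\Gamma$ and $\iota(b)\in\Delta$. Shrink $B$ so that each of them is free or dependent on $B$. For $\alpha\in\Gamma$, the space $V_\alpha=V_\alpha(A,\Delta)$ is now the same for all $A\in[B]^\omega$. Let $x_\alpha$ be the union of the supports of the terms of its members. This set is countable, so $J_\alpha\cap\mathcal P(x_\alpha)$ has a countable cofinal subfamily $\mathcal Z_\alpha$. By Lemmas \ref{project} and \ref{thinning}, there is $A\in[B]^\omega$ such that $(\pi_ZV_\alpha)^A$ is thin for all $\alpha\in\Gamma$ and $Z\in\mathcal Z_\alpha$.

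Given $\alpha\in\Gamma$ and $X\in J_\alpha$, choose $Z\in\mathcal Z_\alpha$ containing $X\cap x_\alpha$. Then $X\cup Z\in J_\alpha$, and $\pi_{X\cup Z}$ agrees with $\pi_Z$ on $V_\alpha$. So every $\alpha\in\Gamma$ is good for $(A,\Delta)$. It follows that $P\subseteq P(A,\Delta)$, and therefore $F^A\subseteq L(A,\Delta,m)$.
\end{proof}

\section{Characters of countable groups: The proof of Lemma \ref{countable}}\label{s.hom}

We want a character that is far from $1$ at $c$ and close to $1$ at most of the differences $f(n)-r_t(f)$. An averaging argument shows that it exists if $c$ is not a combination of these differences with small coefficients. We then arrange this by discarding a null set of indices $n$.

\smallskip
{\bf The averaging.} The next lemma uses the classical passage from F\o lner sets to positive definite functions.

\begin{lem}\label{average}
Let $(g_j:j\in J)$ be a countable family in a group $G$, and let $m_j$ be positive integers with $\sum_j2/m_j\le1$. Suppose that $c\in G$ is not a finite sum $\sum_jk_jg_j$ with integers $|k_j|\le m_j$. Then some character $\phi$ of $G$ satisfies
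\[
|\phi(c)-1|^2\ge1+\sum_{j\in J}|\phi(g_j)-1|^2.
\]
\end{lem}

\begin{proof}
The group $\widehat G$ of characters is compact, so we may assume that $J$ is finite. Let $\nu$ be the distribution of $\sum_jk_jg_j$, where the $k_j$ are independent and $k_j$ is uniform on $\{0,\dots,m_j-1\}$. Put $h=\sqrt\nu$ and $\Phi(\phi)=\sum_xh(x)\phi(x)$. For the Haar probability measure on $\widehat G$, Parseval's identity gives $\int|\Phi|^2\,d\phi=1$ and
\[
\int|\phi(g)-1|^2\,|\Phi(\phi)|^2\,d\phi=\sum_{x\in G}|h(x-g)-h(x)|^2\qquad(g\in G).
\]
For $g=c$ the right side equals $2$, because $c$ is not a difference of two points in the support of $\nu$. For $g=g_j$ it is at most $\sum_x|\nu(x-g_j)-\nu(x)|\le2/m_j$, because translating $\nu$ by $g_j$ amounts to taking $k_j$ uniform on $\{1,\dots,m_j\}$. So the continuous function
\[
\phi\mapsto|\phi(c)-1|^2-\sum_j|\phi(g_j)-1|^2
\]
has mean at least $1$ for the probability measure $|\Phi|^2d\phi$. Take a point where it is largest.
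\end{proof}

{\bf The deletion.} The following replaces the bounded deletion lemma of \cite{TR}. It handles several sequences at once, and its proof is a count that is unaffected by torsion.

\begin{lem}\label{deletion}
Let $F$ be a list in $G^\omega$ that is independent on $I_l$, and let $Q$ be a list in $G$ of length at most $d_l$. There is $Z\subseteq I_l$ with $|Z|\le N_l/l$ and the following property. If $v_n\in\gen F_{M_l}$ for $n\in I_l\setminus Z$ and
\[
\sum_{n\in I_l\setminus Z}v_n(n)\in\gen Q_{N_lM_l},
\]
then every $v_n$ is zero.
\end{lem}

\begin{proof}
Call a family $v=(v_n:n\in I_l)$ in $\gen F_{M_l}$ \emph{bad} if some $v_n$ is nonzero and $\sum_nv_n(n)\in\gen Q_{N_lM_l}$. For $j=0,1,\dots$, as long as possible, choose a bad family $v^j$ whose entries at $n_0,\dots,n_{j-1}$ are zero, and then $n_j\in I_l$ with $v^j_{n_j}\ne0$. The $n_j$ are distinct, so this stops after $k\le N_l$ steps. The set $Z=\{n_j:j<k\}$ has the stated property, and it remains to bound $k$.

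For $s\subseteq k$, let $e(s)=\sum_{j\in s}\sum_nv^j_n(n)$, which belongs to $\gen Q_{N_l^2M_l}$. Let $s\ne s'$. The family $\sum_{j\in s}v^j-\sum_{j\in s'}v^j$ has entries in $\gen F_{N_lM_l}$. Its entry at $n_i$, where $i=\min(s\mathbin\triangle s')$, is $\pm v^i_{n_i}\ne0$. Since $F$ is independent on $I_l$, we get $e(s)\ne e(s')$. Hence $2^k\le(2N_l^2M_l+1)^{d_l}$, and $k<N_l/l$ by \eqref{growth}.
\end{proof}

{\bf The homomorphism.}

\begin{proof}[Proof of Lemma \ref{countable}]
Choose pairwise disjoint sets $X_t\in\mathcal V_t$ for $t\in T$. Enumerate $L_t$ as $(f^t_k:k\in\omega)$, allowing repetitions. For $l\in X_t$, let $k_l\le l$ be largest such that the list $F_l=(f^t_k:k<k_l)$ is independent on $I_l$. Since $L_t$ is thin, $k_l\to\infty$ along $X_t$. If $l$ belongs to no $X_t$, let $k_l=0$ and let $F_l$ be empty. Define
\[
g_{n,k}=f^t_k(n)-r_t(f^t_k)\qquad(l\in X_t,\ n\in I_l,\ k<k_l).
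\]

Let $Q_l$ list the element $c$, the elements $g_{n,k}$ with $n\in\bigcup_{j<l}I_j$ and, if $l\in X_t$, the elements $r_t(f^t_k)$ with $k<k_l$. Its length is at most $d_l$. Lemma \ref{deletion}, applied to $F_l$ and $Q_l$, gives $Z_l\subseteq I_l$. The set $Z=\bigcup_lZ_l$ is null.

We claim that $c$ is not a finite sum $\sum a_{n,k}g_{n,k}$ in which $n\notin Z$ and $|a_{n,k}|\le M_j$ for $n\in I_j$. Suppose otherwise. Such a sum is non-empty, as $c\neq0$. Choose one for which the last interval $I_l$ used is as early as possible, and let $l\in X_t$. For $n\in I_l\setminus Z$, put $v_n=\sum_{k<k_l}a_{n,k}f^t_k\in\gen{F_l}_{M_l}$. Then
\[
\sum_{n\in I_l\setminus Z}v_n(n)=c+\sum_{n\in I_l\setminus Z}r_t(v_n)-\sum_{n<\min I_l}\sum_ka_{n,k}g_{n,k}\in\gen{Q_l}_{N_lM_l}.
\]
By the choice of $Z_l$, all $v_n$ are zero. So the contribution $\sum_n(v_n(n)-r_t(v_n))$ of $I_l$ can be omitted, a contradiction.

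The interval $I_l$ contributes at most $lN_l$ pairs $(n,k)$, and $\sum_{l\ge1}2lN_l/M_l=1$. Lemma \ref{average} now gives a character $\phi$ with $\phi(c)\ne1$ and
\[
\sum_{n\notin Z}\sum_k|\phi(g_{n,k})-1|^2\le3.
\]
Fix $t\in T$ and $k\in\omega$. We have $k<k_l$ for all but finitely many $l\in X_t$. Therefore $\phi(f^t_k(n))$ converges to $\phi(r_t(f^t_k))$ along $\bigcup_{l\in X_t}I_l\setminus Z$. This set belongs to $\U_t$, which proves (2).
\end{proof}

\section{Some questions and comments}

The conclusion of Theorem \ref{main} holds for all infinite $\kappa=\kappa^\omega$ in every set-generic extension of the constructible universe. These extensions include models without $P$-points \cite{S}, where \cite{BHRT} does not apply. Above $(2^\cc)^{+\omega}$, however, we have no proof in ZFC. The hypothesis $(*)_\kappa$ was used only in Lemma \ref{covering}.

\begin{question}
Is it provable in ZFC that $\Z^{(\kappa)}$ has a countably compact group topology for every infinite $\kappa=\kappa^\omega$?
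\end{question}

The equality $\kappa=\kappa^\omega$ cannot simply be omitted, since the size of a countably compact group is never a strong limit cardinal of countable cofinality \cite{vD}. This restriction says nothing about cardinals between $\cc$ and $2^\cc$.

\begin{question}
Is it provable in ZFC that $\Z^{(\kappa)}$ has a countably compact group topology whenever $\cc\le\kappa\le2^\cc$?
\end{question}

The semigroup $S$ of Theorem \ref{omega} has only $\cc$ sequences. If $S^\cc$ were countably compact, a single free ultrafilter would give a limit to all of them, and $S$ would be a group by \cite{T96}. So the least $\lambda$ for which $S^\lambda$ is not countably compact satisfies $\omega_1\le\lambda\le\cc$. Under CH this settles the case $\omega_1$ of the question in \cite{FRT}.

\begin{question}
Is there in ZFC a Wallace semigroup $S$ such that $S^\omega$ is countably compact and $S^{\omega_1}$ is not?
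\end{question}

\begin{thebibliography}{99}

\bibitem{BHRT} M. K. Bellini, K. P. Hart, V. O. Rodrigues and A. H. Tomita, \emph{Countably compact group topologies on arbitrarily large free Abelian groups}, Topology Appl. \textbf{333} (2023), 108538.

\bibitem{BCT} A. C. Boero, I. Castro Pereira and A. H. Tomita, \emph{Countably compact group topologies on the free Abelian group of size continuum (and a Wallace semigroup) from a selective ultrafilter}, arXiv:1909.03607 (2019).

\bibitem{BT} A. C. Boero and A. H. Tomita, \emph{A group topology on the free Abelian group of cardinality $\cc$ that makes its square countably compact}, Fund. Math. \textbf{212} (2011), 235--260.

\bibitem{D} K. J. Devlin, \emph{Constructibility}, Springer, 1984.

\bibitem{DS} D. Dikranjan and D. Shakhmatov, \emph{Algebraic structure of pseudocompact groups}, Mem. Amer. Math. Soc. \textbf{133} (1998), no. 633.

\bibitem{DT} D. Dikranjan and M. Tkachenko, \emph{Algebraic structure of small countably compact Abelian groups}, Forum Math. \textbf{15} (2003), 811--837.

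\bibitem{vD} E. K. van Douwen, \emph{The weight of a pseudocompact (homogeneous) space whose cardinality has countable cofinality}, Proc. Amer. Math. Soc. \textbf{80} (1980), 678--682.

\bibitem{FM} M. Foreman and M. Magidor, \emph{A very weak square principle}, J. Symbolic Logic \textbf{62} (1997), 175--196.

\bibitem{FS} S. Fuchino and L. Soukup, \emph{More set-theory around the weak Freese--Nation property}, Fund. Math. \textbf{154} (1997), 159--176.

\bibitem{FRT} J. L. J. Fuentes-Magui\~na, V. O. Rodrigues and A. H. Tomita, \emph{A Wallace semigroup whose every finite power is countably compact}, arXiv:2403.00205 (2024).

\bibitem{G} D. L. Grant, \emph{Sequentially compact cancellative topological semigroups: some progress on the Wallace problem}, Ann. New York Acad. Sci. \textbf{704} (1993), 150--154.

\bibitem{HMRS} M. Hru\v s\'ak, J. van Mill, U. A. Ramos-Garc\'ia and S. Shelah, \emph{Countably compact groups without non-trivial convergent sequences}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1277--1296.

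\bibitem{K} K. Kunen, \emph{Weak $P$-points in $N^*$}, Topology, Vol. II (Budapest, 1978), Colloq. Math. Soc. J\'anos Bolyai \textbf{23}, North-Holland, 1980, 741--749.

\bibitem{MT} R. E. Madariaga-Garcia and A. H. Tomita, \emph{Countably compact topological group topologies on free Abelian groups from selective ultrafilters}, Topology Appl. \textbf{154} (2007), 1470--1480.

\bibitem{RS} D. Robbie and S. Svetlichny, \emph{An answer to A. D. Wallace's question about countably compact cancellative semigroups}, Proc. Amer. Math. Soc. \textbf{124} (1996), 325--330.

\bibitem{S} S. Shelah, \emph{Proper and improper forcing}, 2nd ed., Springer, 1998.

\bibitem{SS} D. T. Soukup and L. Soukup, \emph{Infinite combinatorics plain and simple}, J. Symbolic Logic \textbf{83} (2018), 1247--1281.

\bibitem{Tk} M. G. Tkachenko, \emph{Countably compact and pseudocompact topologies on free Abelian groups}, Soviet Math. (Iz. VUZ) \textbf{34} (1990), no. 5, 79--86.

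\bibitem{T96} A. H. Tomita, \emph{The Wallace problem: a counterexample from $MA_{countable}$ and $p$-compactness}, Canad. Math. Bull. \textbf{39} (1996), 486--498.

\bibitem{T98} A. H. Tomita, \emph{The existence of initially $\omega_1$-compact group topologies on free Abelian groups is independent of ZFC}, Comment. Math. Univ. Carolin. \textbf{39} (1998), 401--413.

\bibitem{T15} A. H. Tomita, \emph{A group topology on the free Abelian group of cardinality $\cc$ that makes its finite powers countably compact}, Topology Appl. \textbf{196} (2015), 976--998.

\bibitem{TT} A. H. Tomita and J. Trianon-Fraga, \emph{Some pseudocompact-like properties in certain topological groups}, Topology Appl. \textbf{314} (2022), 108111.

\bibitem{TR} J. Trianon Fraga and V. O. Rodrigues, \emph{The Wallace problem and countably compact torsion-free Abelian groups in ZFC}, arXiv:2608.17317 (2026).

\bibitem{W} A. D. Wallace, \emph{The structure of topological semigroups}, Bull. Amer. Math. Soc. \textbf{61} (1955), 95--112.

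\end{thebibliography}

\end{document}
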